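\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title[Finite Projective Dimension, Linkage, and Blowup Algebras]{Finite Projective Dimension, Linkage, and the Cohen-Macaulayness of Blowup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{\bf Setting}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
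\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\newcommand{\HH}[3]{\operatorname{H}^{#1}_{#2}(#3)}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\wt}[1]{\widetilde{#1}}

\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\N{\mathcal N}
\def\R{\mathcal R}

\begin{document}

\begin{abstract}
We prove that if an ideal of finite projective dimension in a Cohen-Macaulay local ring has a Cohen-Macaulay associated graded algebra, then its Rees algebra is Cohen-Macaulay. For regular rings this is a theorem of J.~Lipman. More precisely, we bound the $a$-invariant and the reduction number in terms of products in the Tor algebra of the ideal. Under the residual assumptions of M.~Johnson and B.~Ulrich, we then characterize the Cohen-Macaulayness of these blowup algebras with no restriction on the reduction number. As an application, we show that a licci ideal with Cohen-Macaulay Rees algebra need not have the expected reduction number, even if it is a one-dimensional Gorenstein prime of a regular local ring.
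\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra and the associated graded algebra of an ideal $I$ in a local ring $(R,\fm,k)$,
$$\R(I)=\bigoplus_{n=0}^{\infty}I^n\qquad\text{and}\qquad \G(I)=\bigoplus_{n=0}^{\infty}I^n/I^{n+1},$$
are the coordinate rings of the blowup along $I$ and of its exceptional divisor. Suppose $R$ is Cohen-Macaulay and $I$ has grade $g>0$. The Cohen-Macaulay property passes from $\R(I)$ to $\G(I)$, and it passes back exactly when the $a$-invariant of $\G(I)$ is negative (\cite{IT}). This invariant is closely tied to the analytic spread $s=\ell(I)$ and the reduction number $r(I)$ (see \cite{AHT}, \cite{JK}, \cite{SUV}). In \cite{L}, J.~Lipman proved that it is always negative when $\G(I)$ is Cohen-Macaulay and $R$ is regular or, more generally, pseudo-rational. The purpose of this paper is to find out what the Cohen-Macaulayness of $\G(I)$ forces when the hypotheses are placed on the ideal and not on the ring.

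The best known sufficient condition is due to M.~Johnson and B.~Ulrich (\cite{JU}, see also \cite{GNN}). Assume that $R$ is Gorenstein, $I$ satisfies $G_s$, and
\begin{equation}\label{depths}
\depth R/I^j\gs d-g-j+1\quad\text{for every } 1\ls j\ls s-g+1,
\end{equation}
where $d=\dim R$. If $I$ has the {\it expected reduction number}, i.e., $r(I)\ls s-g+1$, then $\G(I)$ is Cohen-Macaulay, and so is $\R(I)$ when $g\gs 2$. In the presence of $G_s$, the inequalities \eqref{depths} hold for every {\it licci} ideal, that is, every ideal in the linkage class of a complete intersection.

The converse has been proved for several classes of ideals. Ulrich treated perfect ideals of height two in \cite{U2}. C.~Polini and Ulrich treated perfect Gorenstein ideals of height three and, under mild assumptions, ideals with $s+1$ generators in \cite{PU1}. The first two classes are licci, which leads to the following question. As far as we know, an affirmative answer was conjectured by Ulrich (cf. \cite{PU1}).

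\medskip

\noindent {\bf Question.} {\it Let $I$ be a licci ideal satisfying $G_s$ in a regular local ring. If $\R(I)$ is Cohen-Macaulay, must $I$ have the expected reduction number?}

\medskip

In a different direction, J.~Monta\~no showed in \cite[4.7, 4.8]{Mo} that, under Artin-Nagata assumptions, the Cohen-Macaulayness of $\G(I)$ implies the expected reduction number, and for $g\gs2$ the Cohen-Macaulayness of $\R(I)$, provided $I\fm=J\fm$ for a minimal reduction $J$. This covers the ideals of Goto-minimal $j$-multiplicity. His theorem is our starting point: we ask what remains of these two implications when the minimality assumption is removed.

The paper is organized as follows. Section 2 fixes the notation and recalls the duality theory of extended Rees algebras, and Section 3 contains the facts on residual intersections that we need.

In Section 4 we extend Lipman's theorem from regular rings to all ideals of finite projective dimension. Neither a residual assumption nor a condition on the singularities of $R$ is needed. Let $\tau(I)\gs 1$ be the largest number of elements of $\Tor_1^R(R/I,k)=I/I\fm$ having nonzero product in the algebra $\Tor^R(R/I,k)$.

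\medskip

\noindent {\bf Theorem \ref{fpd}.} {\it Let $R$ be a Cohen-Macaulay local ring and let $I$ be a nonzero proper ideal of finite projective dimension. If $\G(I)$ is Cohen-Macaulay, then
$$a(\G(I))\ls-\tau(I).$$
In particular, $\R(I)$ is Cohen-Macaulay if and only if $\G(I)$ is Cohen-Macaulay. In this case, if the residue field is infinite, then $r(I)\ls \ell(I)-\tau(I)$.}

\medskip

Thus the Question has an affirmative answer, for ideals that need not be licci or satisfy $G_s$, whenever $\tau(I)\gs g-1$. In Section 5 we replace the sufficient condition of Johnson and Ulrich by one that is also necessary. It involves the {\it coefficient ideal} of \cite{AH}, the largest ideal $\fa$ with $I\fa=J\fa$.

\medskip

\noindent {\bf Theorem \ref{crit}.} {\it Let $R$ be a Gorenstein local ring of dimension $d$ with infinite residue field. Let $I$ be an ideal of grade $g>0$ and analytic spread $s$ that satisfies $G_s$ and \eqref{depths}. Let $J\neq I$ be a minimal reduction, $K=J:I$, and $\fa$ the coefficient ideal. The following are equivalent:
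\begin{enumerate}
\item[i)] $\G(I)$ is Cohen-Macaulay.
\item[ii)] $J:I^{n+1}=J+(\fa:I^n)$ for every $n\gs 0$, and the associated graded module $\G(I,\omega_{R/K})$ is Cohen-Macaulay. The latter is automatic if $s=d$.
\end{enumerate}
If they hold and $\nu=\min\{n\mid I^{n+1}\subseteq J\}$, then $a(\G(I))=\nu-g$ and $r(I)=r_J(I)=s-g+\nu$. Moreover, $\R(I)$ is then Cohen-Macaulay if and only if $I^g\subseteq J$.}

\medskip

The expected reduction number corresponds to $\nu=1$. In Section 6 we use the case $\nu=2$ to answer the Question in the negative.

\medskip

\noindent {\bf Theorem \ref{counter}.} {\it
\begin{enumerate}
\item Every regular local ring $(R,\fm)$ of dimension $g\gs 3$ with infinite residue field contains an $\fm$-primary licci ideal $I$ such that $\R(I)$ is Cohen-Macaulay and $r(I)=2$.
\item For every $g\gs 4$ and in every characteristic, there are a regular local ring of dimension $g+1$ and a Gorenstein licci prime ideal $I$ of height $g$ in it such that $\ell(I)=g+1$, $\R(I)$ is Cohen-Macaulay, and $r(I)=3$.
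\end{enumerate}
In both cases $I$ satisfies $G_{\ell(I)}$ and $r(I)=\ell(I)-g+2$.}

\medskip

Hence the theorem of \cite{U2} for height two fails for licci ideals of every larger height, and the theorem of \cite{PU1} for Gorenstein ideals of height three fails for Gorenstein licci ideals of every larger height.

\section{Preliminaries}

In this section $(R,\fm,k)$ is a Cohen-Macaulay local ring of dimension $d$ and $I$ is a proper ideal of positive grade. Whenever minimal reductions are mentioned, $k$ is infinite. The {\it analytic spread} $\ell(I)$ is the dimension of the fiber cone $\F(I)=\G(I)\otimes_Rk$. An ideal $J\subseteq I$ is a {\it reduction} if $I^{n+1}=JI^n$ for some $n$, and $r_J(I)$ is the least such $n$. The {\it minimal reductions} are those generated by $\ell(I)$ elements, and $r(I)$ is the minimum of $r_J(I)$ over all of them. We write $\fM$ for the homogeneous maximal ideal of $\G(I)$, and $a(\G(I))$ for the top degree of $\HH{d}{\fM}{\G(I)}$.

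\begin{thm}\cite[7.1]{IT}\label{IT}
The algebra $\R(I)$ is Cohen-Macaulay if and only if $\G(I)$ is Cohen-Macaulay and $a(\G(I))<0$.
\end{thm}

The next bound is well known (cf. \cite{AHT}, \cite{JK}, \cite{SUV}).

\begin{lemma}\label{rbound}
If $\G(I)$ is Cohen-Macaulay, then $r_J(I)\ls \ell(I)+a(\G(I))$ for every minimal reduction $J$.
\end{lemma}
\begin{proof}
Let $\fN=\G(I)_{\gs 1}$ and $n>a(\G(I))$. The complex $[\RG_{\fN}(\G(I))]_n$ has bounded and finitely generated cohomology over $R$. Applying $\RG_{\fm}$ to it gives $[\RG_{\fM}(\G(I))]_n=0$, so it is exact. As $\HH{i}{\fN}{\G(I)}=0$ for $i>\ell(I)$, we obtain $\reg\G(I)\ls \ell(I)+a(\G(I))$. Finally, $r_J(I)\ls\reg\G(I)$ by \cite[3.2]{T}.
\end{proof}

Set $I^n=R$ for $n\ls 0$. For a finitely generated $R$-module $M$ we write
$$\B(M)=\bigoplus_{n\in\mathbb Z}I^nMt^n,\qquad u=t^{-1},\qquad \G(I,M)=\B(M)/u\B(M).$$
Thus $\B=\B(R)$ is the {\it extended Rees algebra}, and $\B(M)$ is Cohen-Macaulay if and only if $\G(I,M)$ is. Shifts are denoted by $\N(j)_n=\N_{j+n}$.

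Assume that $R$ has a canonical module $\omega_R$ and that $\G(I)$ is Cohen-Macaulay. Let $\Omega$ be the graded canonical module of $\B$ (see \cite[Section 3.6]{BH}). It embeds in $\Omega_u\cong\omega_R[t,t^{-1}]$, so we can write
$$\Omega=\bigoplus_{n\in\mathbb Z}\omega_nt^n,\qquad I\omega_n\subseteq\omega_{n+1}\subseteq\omega_n\subseteq\omega_R,\qquad \omega_n=\omega_R\ \text{ for } n\ll0.$$
The canonical module of $\G(I)$ is $(\Omega/u\Omega)(-1)=\bigoplus_n\omega_{n-1}/\omega_n$. Therefore
\begin{equation}\label{ainv}
a(\G(I))=-\min\{n\mid \omega_n\neq\omega_R\}.
\end{equation}
The canonical module of $R[u]$ is $\omega_R[u](1)$. Hence, if a graded $\B$-module $\N$ is finitely generated over $R[u]$, change of rings for canonical modules gives isomorphisms of graded $R[u]$-modules
\begin{equation}\label{duality}
\Ext^i_{\B}(\N,\Omega)\cong\Ext^i_{R[u]}(\N,\omega_R[u])(1).
\end{equation}
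When $R$ is complete, both sides are the graded Matlis dual of $\HH{d+1-i}{(\fm,u)}{\N}$.

For $x\in I$ we denote by $x^*$ its class in $I/I^2$. An $M$-regular element $x\in I$ is {\it superficial} for $M$ if $I^{n+1}M:_Mx=I^nM$ for $n\gg0$. This holds as soon as $x^*$ avoids the associated primes of $\G(I,M)$ that do not contain $\G(I)_{\gs1}$. The {\it Ratliff-Rush filtration} of $M$ is $\wt{I^nM}=\bigcup_j(I^{n+j}M:_MI^j)$. The following lemma is standard (cf. \cite[Chapters 1 and 3]{RV}).

\begin{lemma}\label{RR}
Let $M\neq0$ be a finitely generated $R$-module and let $x\in I$ be regular and superficial for $M$. The following are equivalent, and they hold if $\G(I,M)$ is Cohen-Macaulay:
\begin{enumerate}
\item[i)] $x^*$ is regular on $\G(I,M)$,
\item[ii)] $\wt{I^nM}=I^nM$ for every $n\gs 1$,
\item[iii)] $\wt{I^nM}\subseteq I^nM+xM$ for every $n\gs1$.
\end{enumerate}
\end{lemma}
\begin{proof}
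Condition i) says that $I^{n+1}M:_Mx=I^nM$ for every $n$, and this implies ii). Superficiality gives $\wt{I^{n+1}M}:_Mx=\wt{I^nM}$, so ii) implies i). It also shows that iii) implies $\wt{I^{n+1}M}=I^{n+1}M+x\wt{I^nM}$, from which ii) follows by induction. Clearly ii) implies iii). If $\G(I,M)$ is Cohen-Macaulay, none of its associated primes contains $\G(I)_{\gs1}$, because $\dim M/IM<\dim M$. Since $0:_{\G(I,M)}x^*$ vanishes in large degrees, it is zero.
\end{proof}

\section{Artin-Nagata Properties}

In this section we reduce the Cohen-Macaulayness of $\G(I)$ to a statement about the canonical modules of the last two residual intersections of $I$.

An ideal $I$ satisfies $G_s$ if $\mu(I_\fp)\ls\height\fp$ for all primes $\fp\supseteq I$ of height less than $s$. An {\it $i$-residual intersection} of $I$ is a proper ideal $K=\fb:I$ of height at least $i$, where $\fb\subseteq I$ is generated by $i$ elements. It is {\it geometric} if $\height(I+K)>i$. We will use the following results of Ulrich.

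\begin{thm}\cite[1.7, 1.11, 2.9]{U1}\label{ulrich}
Let $R$ be a Gorenstein local ring of dimension $d$, let $I$ be an ideal of grade $g>0$, and let $s\gs g$ be an integer such that $G_s$ and \eqref{depths} hold.
\begin{enumerate}
\item If $K=\fb:I$ is an $i$-residual intersection with $g\ls i\ls s$, then $R/K$ is Cohen-Macaulay of dimension $d-i$ and $\omega_{R/K}\cong I^{i-g+1}/\fb I^{i-g}$. If $K$ is geometric, then $K\cap I=\fb$.
\item If $s=\ell(I)$, then $\height (J:I)\gs s$ for every minimal reduction $J$ of $I$.
\end{enumerate}
\end{thm}

Licci ideals have Cohen-Macaulay Koszul homology (\cite[1.14]{Hu1}), and for such ideals $G_s$ implies \eqref{depths} (\cite[2.10]{U1}). For the rest of this section we work in the following setting.

\begin{setting}\label{set}
The ring $R$ is Gorenstein local of dimension $d$ with infinite residue field. The ideal $I$ has grade $g>0$ and analytic spread $s$, and it satisfies $G_s$ and \eqref{depths}. The ideal $J\neq I$ is a minimal reduction of $I$. Given generators $x_1,\ldots,x_s$ of $J$ we write $J_i=(x_1,\ldots,x_i)$, $K_i=J_i:I$, and
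$$M_i=R/J_i\ \text{ for } 0\ls i\ls g-1,\qquad M_i=I^{i-g+1}/J_iI^{i-g}\ \text{ for } g\ls i\ls s.$$
\end{setting}

\begin{prop}\label{gens}
The generators of $J$ can be chosen so that
\begin{enumerate}
\item for $0\ls i\ls s$, the ring $R/K_i$ is Cohen-Macaulay of dimension $d-i$ with canonical module $M_i$,
\item for $0\ls i\ls s-1$, we have $\height(I+K_i)\gs i+1$ and $K_i\cap I=J_i$,
\item for $0\ls i\ls s-1$, the element $x_{i+1}$ is regular on $R/K_i$ and on $M_i$, and it is superficial for $M_i$.
\end{enumerate}
\end{prop}
\begin{proof}
We follow the usual general position argument (cf. \cite[1.4]{U1}, \cite[3.1]{Mo}). Choose $x_{i+1}\in J\setminus(J_i+J\fm)$ outside the minimal primes of $J_i$ that do not contain $I$. Require it to be a minimal generator of $(J/J_i)_\fp$ at every prime $\fp$ in the support of $J/J_i$ that is minimal over some $I+\Fitt_j(J/J_i)$. Require also that $x_{i+1}^*$ avoid the associated primes of $\G(I,M_i)$ not containing $\G(I)_{\gs1}$. These conditions exclude finitely many proper submodules of $J$, so they can be met.

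By $G_s$, Theorem \ref{ulrich} (2), and induction on $i$, we get $\mu((I/J_i)_\fp)\ls\max\{0,\height\fp-i\}$ for all primes $\fp\supseteq I$ of height less than $s$. Also, the primes containing $J_i$ but not $I$ have height at least $i$. Thus $\height K_i\gs i$ for $i\ls s$ and $\height(I+K_i)\gs i+1$ for $i<s$. In particular $x_1,\ldots,x_g$ is a regular sequence and $K_i=J_i$ for $i<g$. Now (1) and (2) follow from Theorem \ref{ulrich}. For $i<s$, an associated prime of $K_i$ has height $i$ and does not contain $I$. If it contained $x_{i+1}$ it would contain $K_{i+1}$, which is impossible. This proves (3).
\end{proof}

We fix such generators. The proof of the next lemma follows \cite[2.5]{JU}.

\begin{lemma}\label{modules}
For $g-1\ls i\ls s-1$ we have $IM_i/x_{i+1}M_i\cong M_{i+1}$, and $N_i=M_i/IM_i$ is a Cohen-Macaulay module of dimension $d-i-1$.
\end{lemma}
\begin{proof}
Let $T_{i,j}=I^j/J_iI^{j-1}$. We prove by induction on $i$ that for $0\ls i\ls s-1$ and $1\ls j\ls s-g+1$,
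$$J_i\cap I^j=J_iI^{j-1}\qquad\text{and}\qquad\depth T_{i,j}\gs\min\{d-i,\ d-g-j+2\}.$$
For $i=0$ this follows from \eqref{depths}. Assume it holds for some $i\ls s-2$. Since $K_i\cap I=J_i$, we have $T_{i,j}=I^j(R/K_i)$. Setting $T_{i,0}=R/K_i$ we obtain exact sequences
$$0\longrightarrow T_{i,j-1}\xrightarrow{\ x_{i+1}\ }T_{i,j}\longrightarrow T_{i+1,j}\longrightarrow0,$$
which give the depth inequality for $i+1$. Hence every associated prime $\fp$ of $T_{i+1,j}$ has height at most $s-1$, and so $I_\fp=J_\fp$. By Proposition \ref{gens}, $(J_l:x_{l+1})\cap J=J_l$ for every $l<s$, that is, $x_1,\ldots,x_s$ is a $d$-sequence. Thus $J_{i+1}\cap J^j=J_{i+1}J^{j-1}$ by \cite[2.1]{Hu2}. It follows that the submodule $(J_{i+1}\cap I^j)/J_{i+1}I^{j-1}$ of $T_{i+1,j}$ vanishes at every associated prime, so it is zero.

Now let $g-1\ls i\ls s-1$. Then $M_i=I^{i-g+1}(R/K_i)$ and $IM_i=T_{i,i-g+2}$, which gives the isomorphism. Both modules have depth at least $d-i$, so $\depth N_i\gs d-i-1$. Since $x_{i+1}$ annihilates $N_i$, we also have $\dim N_i\ls d-i-1$.
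\end{proof}

Write $\overline{M_i}=M_i/x_{i+1}M_i$. Then $M_{i+1}=\overline{M_i}$ for $i<g-1$, and $M_{i+1}=I\overline{M_i}$ for $i\gs g-1$. The second part of the next lemma is a version of Sally's machine.

\begin{lemma}\label{machine}
Let $0\ls i\ls s-1$.
\begin{enumerate}
\item $\G(I,M_i)$ is Cohen-Macaulay if and only if $x_{i+1}^*$ is regular on it and $\G(I,M_{i+1})$ is Cohen-Macaulay.
\item If $i\ls s-2$ and $\G(I,M_{i+1})$ is Cohen-Macaulay, then so is $\G(I,M_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{RR} we may assume that $x_{i+1}^*$ is regular on $\G(I,M_i)$. Then the quotient by it is $\G(I,\overline{M_i})$, which settles the case $i<g-1$. For $i\gs g-1$ the claim follows from Lemma \ref{modules} and the exact sequence
$$0\longrightarrow\G(I,M_{i+1})(-1)\longrightarrow\G(I,\overline{M_i})\longrightarrow N_i\longrightarrow0.$$

(2) By Lemma \ref{RR} applied to $x_{i+2}$, we have $\wt{I^nM_{i+1}}=I^nM_{i+1}$ for every $n$. By (1), it suffices to verify Lemma \ref{RR} iii) for $M_i$ and $x_{i+1}$. This is immediate if $i<g-1$, so let $i\gs g-1$.

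An associated prime $\fp$ of $N_i$ contains $I$ and has height $i+1$. As $\height(I+K_{i+1})\gs i+2$, we have $I_\fp=(J_{i+1})_\fp$. Thus $I$ acts on $(M_i)_\fp$ as the ideal generated by the regular element $x_{i+1}$, and $\wt{IM_i}/IM_i$ vanishes at $\fp$. We conclude that $\wt{IM_i}=IM_i$. Hence, for $n\gs0$, the image of $\wt{I^{n+1}M_i}$ in $\overline{M_i}$ lies in $M_{i+1}$, and therefore in $\wt{I^nM_{i+1}}=I^nM_{i+1}=I^{n+1}\overline{M_i}$.
\end{proof}

\section{Ideals of Finite Projective Dimension}

Recall that for a nonzero proper ideal $I$,
$$\tau(I)=\max\{j\mid \Tor_1^R(R/I,k)^j\neq0\},$$
where the power is taken in the algebra $\Tor^R(R/I,k)$. We now prove the first main theorem. The idea is that the dual of the map from a Koszul complex to the resolution of $R/I$ factors through the filtration $\{\omega_n\}$.

\begin{thm}\label{fpd}
Let $R$ be a Cohen-Macaulay local ring and let $I$ be a nonzero proper ideal of finite projective dimension. If $\G(I)$ is Cohen-Macaulay, then
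$$a(\G(I))\ls-\tau(I).$$
In particular, $\R(I)$ is Cohen-Macaulay if and only if $\G(I)$ is Cohen-Macaulay. In this case, if the residue field is infinite, then $r(I)\ls \ell(I)-\tau(I)$.
\end{thm}
\begin{proof}
A nonzero ideal of finite projective dimension has positive grade. By Theorem \ref{IT} and Lemma \ref{rbound} it suffices to prove the first inequality, and for this we may assume that $R$ is complete. Write $\tau=\tau(I)$. By \eqref{ainv}, we have to show $\omega_{\tau-1}=\omega_R$.

Choose $x_1,\ldots,x_\tau\in I$ whose classes have nonzero product in $\Tor_\tau^R(R/I,k)$. Let $\mathbb K$ be their Koszul complex, $\mathbb F$ the minimal free resolution of $R/I$, and $\alpha:\mathbb K\to\mathbb F$ a lifting of the augmentation $\mathbb K\to R/I$. The map $\alpha\otimes k$ can be computed with a DG algebra resolution of $R/I$, where the lifting can be taken multiplicative. Hence it sends the generator $e$ of $\mathbb K_\tau$ to the product above. Writing $(-)^*=\Hom_R(-,R)$, we conclude that there is $\xi\in\mathbb F_\tau^*$ with $\xi(\alpha(e))=1$.

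Let $\mathbb L$ be the graded Koszul complex of $x_1t,\ldots,x_\tau t$ over $\B$. It has an augmentation
$$\mathbb L\longrightarrow\B/It\B=(R/I)[u].$$
Applying $\RHom_\B(-,\Omega)$ gives a morphism $\mathbb X\to\Hom_\B(\mathbb L,\Omega)$, where $\mathbb X=\RHom_\B((R/I)[u],\Omega)$. We compare this morphism with its localization at $u$ and take components of degree $-1$. The result is a commutative square in the derived category of $R$,
$$\begin{CD}
[\mathbb X]_{-1} @>>> \mathbb W\\
@VVV @VVV\\
\mathbb F^*\otimes_R\omega_R @>{\alpha^*\otimes\,\omega_R}>> \Hom_R(\mathbb K,\omega_R).
\end{CD}$$
Here $\mathbb W=[\Hom_\B(\mathbb L,\Omega)]_{-1}$. Since $\mathbb L_j$ is generated in degree $j$, we have $\mathbb W^j=\Hom_R(\mathbb K_j,\omega_{j-1})$, and the right vertical map is the inclusion. By \eqref{duality},
$$\operatorname{H}^i(\mathbb X)\cong\Ext^i_R(R/I,\omega_R)[u](1).$$
The component of degree $-1$ of this module does not change when $u$ is inverted, so the left vertical map is an isomorphism. Therefore $\alpha^*\otimes\omega_R$ factors through $\mathbb W$ in the derived category.

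Fix $w\in\omega_R$ and consider the map of complexes
$$\beta:\mathbb F^*\longrightarrow\Hom_R(\mathbb K,\omega_R),\qquad \eta\longmapsto(\eta\circ\alpha)\,w.$$
It also factors through $\mathbb W$ in the derived category. Because $I$ has finite projective dimension, $\mathbb F^*$ is a bounded complex of free modules. Hence $\beta$ is homotopic to a map of complexes $\gamma$ with image in $\mathbb W$. The differentials of $\mathbb F$ and $\mathbb K$ have entries in $\fm$, so $\beta-\gamma$ has image in $\fm\Hom_R(\mathbb K,\omega_R)$. Thus
$$w=\beta(\xi)(e)\in\gamma(\xi)(e)+\fm\omega_R\subseteq\omega_{\tau-1}+\fm\omega_R.$$
Nakayama's lemma gives $\omega_{\tau-1}=\omega_R$.
\end{proof}

\begin{remark}
For a complete intersection $I$ of height $g$ we have $a(\G(I))=-g=-\tau(I)$, so the bound is attained. The hypothesis on the projective dimension cannot be dropped: the maximal ideal of a $d$-dimensional hypersurface of multiplicity $e$ has a Cohen-Macaulay associated graded algebra with $a$-invariant $e-d-1$. Theorem \ref{fpd} gives a new proof of \cite[Theorem 5]{L} for regular rings, but it does not contain the pseudo-rational case.
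\end{remark}

The next corollary is an analogue of \cite[4.8]{Mo} in which the condition $I\fm=J\fm$ is replaced by a homological one.

\begin{cor}\label{expected}
Let $R$ be a Cohen-Macaulay local ring with infinite residue field. Let $I$ be an ideal of finite projective dimension, grade $g\gs2$, and analytic spread $s$, with $\tau(I)\gs g-1$. Consider the statements
\begin{enumerate}
\item[i)] $\R(I)$ is Cohen-Macaulay,
\item[ii)] $\G(I)$ is Cohen-Macaulay,
\item[iii)] $r(I)\ls s-g+1$.
\end{enumerate}
Then \textnormal{i)} $\Leftrightarrow$ \textnormal{ii)} $\Rightarrow$ \textnormal{iii)}. If $R$ is Gorenstein and $I$ satisfies $G_s$ and \eqref{depths}, the three are equivalent.
\end{cor}
\begin{proof}
Apply Theorem \ref{fpd}. The last statement follows from the theorem of \cite{JU} quoted in the introduction.
\end{proof}

\begin{remark}\label{classes}
The inequality $\tau(I)\gs g-1$ holds in each of the following cases.
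\begin{enumerate}
\item[i)] $g=2$.
\item[ii)] $I$ is a perfect ideal of height three with four generators (see \cite{CVW}).
\item[iii)] $I$ is contained in a complete intersection $\fq$ and its image in $\fq/\fq\fm$ has dimension at least $g-1$. Indeed, $\Tor^R(R/\fq,k)$ is the exterior algebra on $\fq/\fq\fm$.
\item[iv)] $I$ is an $\fm$-primary licci monomial ideal of $k[z_1,\ldots,z_g]_{(z_1,\ldots,z_g)}$. By \cite[2.4]{HU2}, the minimal generators of $I$ other than the pure powers $z_i^{a_i}$ are divisible by a common variable, say $z_g$. So iii) applies with $\fq=(z_1^{a_1},\ldots,z_{g-1}^{a_{g-1}},z_g)$.
\end{enumerate}
\end{remark}

\section{Cohen-Macaulay Associated Graded Algebra}

In this section we characterize the Cohen-Macaulayness of $\G(I)$ in Setting \ref{set}. The relation between coefficient ideals, colons of powers, and canonical modules of blowup algebras goes back to E.~Hyry \cite{Hy} and to Polini and Ulrich \cite{PU2}. For $\fm$-primary ideals, colon conditions of a similar kind characterize the Gorenstein property of $\G(I)$ in \cite[3.9]{HKU}.

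\begin{thm}\label{crit}
Let $R$ be a Gorenstein local ring of dimension $d$ with infinite residue field. Let $I$ be an ideal of grade $g>0$ and analytic spread $s$ that satisfies $G_s$ and \eqref{depths}. Let $J\neq I$ be a minimal reduction, $K=J:I$, and $\fa$ the coefficient ideal. The following are equivalent:
\begin{enumerate}
\item[i)] $\G(I)$ is Cohen-Macaulay.
\item[ii)] $J:I^{n+1}=J+(\fa:I^n)$ for every $n\gs 0$, and the associated graded module $\G(I,\omega_{R/K})$ is Cohen-Macaulay. The latter is automatic if $s=d$.
\end{enumerate}
If they hold and $\nu=\min\{n\mid I^{n+1}\subseteq J\}$, then $a(\G(I))=\nu-g$ and $r(I)=r_J(I)=s-g+\nu$. Moreover, $\R(I)$ is then Cohen-Macaulay if and only if $I^g\subseteq J$.
\end{thm}

\begin{proof}
We use the notation of Section 3. Thus $K=K_s$ and $\omega_{R/K}=M_s$, which has finite length if $s=d$. Since $I\fa\subseteq J$, the inclusion $J+(\fa:I^n)\subseteq J:I^{n+1}$ always holds.

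ii) $\Rightarrow$ i): Write $M=M_{s-1}$, $x=x_s$, and $\overline M=M/xM$. By Lemma \ref{machine} it is enough to show that $x^*$ is regular on $\G(I,M)$.

The module $\overline M$ is the canonical module of the Cohen-Macaulay ring $S=R/(K_{s-1},x)$, so it is faithful over $S$. As $(K_{s-1},x)\cap I=J$, we obtain $\ann_R(I^{n+1}\overline M)=J:I^{n+1}$. We claim that
\begin{equation}\label{annihilator}
I^{n+1}\overline M=0:_{\overline M}(J:I^{n+1})\quad\text{for every }n\gs0.
\end{equation}
At the minimal primes of $S$ this holds by Matlis duality. The module $\overline M/I^{n+1}\overline M$ has a filtration whose factors are $N_{s-1}$ and graded components of $\G(I,M_s)$. The module $\G(I,M_s)$ is Cohen-Macaulay and has finitely many nonzero components, so every nonzero factor is a maximal Cohen-Macaulay $S$-module. Hence the associated primes of $\overline M/I^{n+1}\overline M$ are minimal primes of $S$, and \eqref{annihilator} follows.

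Let $m\in\wt{I^{n+1}M}$, say $x^jm\in I^{n+j+1}M$, and let $c\in\fa:I^n$. Since $J_{s-1}M=0$,
$$x^jcm\in\fa I^{j+1}M=\fa J^{j+1}M\subseteq x^{j+1}M,$$
and so $cm\in xM$. Thus the image of $m$ in $\overline M$ is annihilated by $J+(\fa:I^n)=J:I^{n+1}$. By \eqref{annihilator}, $m\in I^{n+1}M+xM$, and Lemma \ref{RR} applies.

i) $\Rightarrow$ ii): By Lemma \ref{machine}, every $\G(I,M_i)$ is Cohen-Macaulay, including $\G(I,M_s)$, and $x_{i+1}^*$ is regular on it for $i<s$. Thus $\B(M_i)$ is a Cohen-Macaulay $\B$-module of codimension $i$, and $\B(M_i)/x_{i+1}t\B(M_i)=\B(\overline{M_i})$. Identify $\omega_R$ with $R$ and set
$$\fc_n=\omega_{n+g-1},\qquad\C=\bigoplus_{n\in\mathbb Z}\fc_nt^n=\Omega(g-1),\qquad\D_i=\Ext^i_\B(\B(M_i),\Omega).$$
We have $\Ext^{i+1}_\B(\B(\overline{M_i}),\Omega)\cong(\D_i/x_{i+1}t\D_i)(1)$. It follows that $\D_{g-1}\cong\C/J_{g-1}t\C$. For $g-1\ls i\ls s-1$, Lemma \ref{modules} gives an exact sequence
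$$0\longrightarrow\B(M_{i+1})(-1)\longrightarrow\B(\overline{M_i})\longrightarrow N_i[u]\longrightarrow0$$
of Cohen-Macaulay modules of codimension $i+1$. Dualizing into $\Omega$, using \eqref{duality}, and shifting by $-1$, we obtain
$$0\longrightarrow\Ext_R^{i+1}(N_i,R)[u]\longrightarrow\D_i/x_{i+1}t\D_i\longrightarrow\D_{i+1}\longrightarrow0.$$
These sequences yield surjections $\C/J_it\C\to\D_i$ for $g-1\ls i\ls s$. Their kernels $\E_i$ satisfy $\E_{g-1}=0$ and fit in exact sequences
$$\E_i\longrightarrow\E_{i+1}\longrightarrow\Ext_R^{i+1}(N_i,R)[u]\longrightarrow0.$$
By induction, $\E=\E_s$ is generated as an $R[u]$-module by its component of degree zero.

We now compute $\D_s$. The module $\B(M_s)$ is annihilated by $K$ and is finitely generated over $R[u]$, so \eqref{duality} gives
$$\D_s\cong\Hom_{R[u]}(\B(M_s),M_s[u])(1).$$
Inverting $u$ and using $\Hom_R(M_s,M_s)=R/K$, we see that a homomorphism of degree $1-n$ is multiplication by $at^{1-n}$ for some $a\in R/K$. Such a multiplication maps $\B(M_s)$ into $M_s[u]$ exactly when $aI^nM_s=0$. Therefore $[\D_s]_{-n}=(K:I^n)/K$, and $u$ acts by the natural inclusions. We have obtained exact sequences
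\begin{equation}\label{key}
0\longrightarrow[\E]_{-n}\longrightarrow\fc_{-n}/J\fc_{-n-1}\xrightarrow{\ \pi_n\ }(K:I^n)/K\longrightarrow0,\qquad n\in\mathbb Z,
\end{equation}
compatible with multiplication by $u$.

For $n=-1$ both outer terms vanish, so $I\fc_0\subseteq\fc_1=J\fc_0$. Hence $\fc_0\subseteq\fa$, and $\fc_{-n}\subseteq\fa:I^n$ for $n\gs0$. For $n\gg0$ the map $\pi_n$ is a surjection $R/J\to R/K$, so it is the natural map up to a unit. By compatibility with $u$ the same is true of every $\pi_n$, which gives $K:I^n=K+\fc_{-n}$. Moreover, for $n\gg0$,
$$K/J=[\E]_{-n}=u^n[\E]_0\subseteq(J+\fc_0)/J.$$
We conclude that
\begin{equation}\label{colons}
J:I^{n+1}=J+\fc_{-n}\subseteq J+(\fa:I^n)\quad\text{for every }n\gs0,
\end{equation}
which proves ii).

For the last statements, note that $\nu\gs1$ and that, by \eqref{colons}, $\fc_{-n}=R$ if and only if $n\gs\nu$. Thus $a(\G(I))=\nu-g$ by \eqref{ainv}, and $r_J(I)\ls s-g+\nu$ by Lemma \ref{rbound}. On the other hand $I^{\nu-1}\not\subseteq K=\ann M_s$, that is, $I^{s-g+\nu}\not\subseteq JI^{s-g}$. Hence $r_J(I)=s-g+\nu=s+a(\G(I))$, which does not depend on $J$. The assertion on $\R(I)$ follows from Theorem \ref{IT}.
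\end{proof}

\begin{remark}
If $I\fm=J\fm$, then $K=\fa=\fm$ and $\G(I,\omega_{R/K})=k$. Hence ii) holds with $\nu=1$, and we recover the statements of \cite[4.9]{Mo} on $r(I)$, $\G(I)$, and $\R(I)$.
\end{remark}

The following corollary is the form of the theorem that we use in the next section.

\begin{cor}\label{nu2}
In Setting \ref{set}, assume $s=d$, $g\gs3$, and $I^2\not\subseteq J$. Suppose there is an ideal $\fc$ such that
$$I\fc=J\fc,\qquad J:I=J+\fc,\qquad I\fm\subseteq\fc.$$
Then $\G(I)$ and $\R(I)$ are Cohen-Macaulay and $r(I)=s-g+2$.
\end{cor}
\begin{proof}
We have $\fc\subseteq\fa$, so $J:I=J+\fa$, $\fm\subseteq\fa:I$, and $\fa:I^n=R$ for $n\gs2$. Since $J:I^2\subseteq\fm$, condition ii) of Theorem \ref{crit} holds, and $\nu=2$.
\end{proof}

\section{Examples}

In this section we construct licci ideals whose Rees algebras are Cohen-Macaulay but whose reduction numbers are larger than expected.

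\begin{thm}\label{counter}
\
\begin{enumerate}
\item Every regular local ring $(R,\fm)$ of dimension $g\gs 3$ with infinite residue field contains an $\fm$-primary licci ideal $I$ such that $\R(I)$ is Cohen-Macaulay and $r(I)=2$.
\item For every $g\gs 4$ and in every characteristic, there are a regular local ring of dimension $g+1$ and a Gorenstein licci prime ideal $I$ of height $g$ in it such that $\ell(I)=g+1$, $\R(I)$ is Cohen-Macaulay, and $r(I)=3$.
\end{enumerate}
In both cases $I$ satisfies $G_{\ell(I)}$ and $r(I)=\ell(I)-g+2$.
\end{thm}

We were led to these ideals by the five-generated ideals of \cite{CLKW} and by the generic licci ideals of \cite{GNW}, but the proofs do not use those papers.

Two proper ideals $L,L'$ of a Gorenstein local ring are {\it linked} if $L=\fq:L'$ and $L'=\fq:L$ for a complete intersection $\fq$. If $L$ is Cohen-Macaulay and $\fq\subsetneq L$ is a complete intersection of the same height, then $L$ is linked to $\fq:L$, which is again Cohen-Macaulay. We will produce links with the following standard lemma.

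\begin{lemma}\label{double}
Let $\fb$ be a complete intersection of height $g-1$ in a Gorenstein local ring $R$. Let $L,L'\supseteq\fb$ be proper ideals, and let $a\in L$, $a'\in L'$ be regular on $R/\fb$ with $a'L+\fb=aL'+\fb$. If $L'$ is licci of height $g$, then so is $L$.
\end{lemma}
\begin{proof}
Multiplication by $a/a'$ is an isomorphism $L'/\fb\to L/\fb$. So $L/\fb$ is a maximal Cohen-Macaulay $R/\fb$-module, and $L$ is Cohen-Macaulay of height $g$. The isomorphism also gives $(\fb,a):L=(\fb,a'):L'$. If this is the unit ideal, then $L$ is a complete intersection. Otherwise it is linked to both $L$ and $L'$.
\end{proof}

The two constructions follow one pattern. Let $R$ be a regular local ring of dimension $d\gs3$ with regular system of parameters $z_1,\ldots,z_d$, let $h\gs2$, and set
\begin{equation}\label{fv}
f=z_1\cdots z_d,\qquad v=(z_1^h,\ldots,z_d^h)^T.
\end{equation}
For a vector $w$ we write $(w)$ for the ideal generated by its entries. Notice that $f^{h-1}\notin(v)$ and $f^{h-1}\fm\subseteq(v)\fm$.

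\begin{lemma}\label{pattern}
Let $P\subseteq(v)$ be an ideal such that $f$ is regular on $R/P$, and let $\fc=P+f(v)\fm$. Let $J=(x_1,\ldots,x_d)$ with $x_i\equiv fv_i$ modulo $P$, and let $I=(J,y,y')$. Assume that
\begin{enumerate}
\item[(a)] $y\equiv f^h$ and $y'\equiv0$ modulo $\fc$,
\item[(b)] $(y,y')P\subseteq J\fc$,
\item[(c)] $J:I=P+f(v)$.
\end{enumerate}
Then $I\fm\subseteq\fc$, $I\fc=J\fc$, $J:I=J+\fc$, and $I^2\not\subseteq J$. In particular, $J$ is a reduction of $I$.
\end{lemma}
\begin{proof}
We have $\fc=P+J\fm$ and $P+f(v)=J+\fc$. By (a) and the inclusion $f^h\fm\subseteq f(v)\fm$, we get $I\fm\subseteq\fc$. With (b) this gives $I\fc=IP+JI\fm\subseteq J\fc$. Since $\fc\neq0$, the ideal $J$ is a reduction of $I$. If $I^2\subseteq J$, then $y\in J:I$, so $f^h\in P+f(v)$. As $f$ is regular on $R/P$, we would get $f^{h-1}\in P+(v)=(v)$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} \textnormal{(1)}]
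Let $d=g$ and $h=g-1$. For $1\ls i\ls h$ set $p_i=z_i^{2h+1}-z_g^{2h+1}$ and $x_i=fz_i^h+p_i^2$. Set also
$$x_g=fz_g^h,\qquad y=\prod_{i=1}^h(f+z_i^{h+1}p_i),\qquad y'=z_g^h\prod_{i=1}^hp_i.$$
Let $P=(p_1,\ldots,p_h)$ and $K=P+f(v)=P+J$, and let $J$, $I$, $\fc$ be as in Lemma \ref{pattern}. A prime containing $(P,f)$ contains one of the $z_i$, and hence all of them. A prime containing $J$ contains $f$, and hence $P$. Thus $p_1,\ldots,p_h,f$ and $x_1,\ldots,x_g$ are regular sequences.

Condition (a) is clear. Direct computation gives
$$yp_i=(z_i^{h+1}x_i-z_g^{h+1}x_g)\prod_{j\neq i}(f+z_j^{h+1}p_j),\qquad y'p_i=(z_g^hx_i-z_i^hx_g)\prod_{j\neq i}p_j.$$
Since $h\gs2$, the two products are nonempty, so they lie in $(P,f)$ and in $P$ respectively. As $z_l^{h+1}(P,f)\subseteq\fc$ for every $l$, condition (b) holds. In particular $I\subseteq J:K$.

We show that $I=J:K$. Recall that if $a$ and $b$ are regular sequences of the same length and $a=Cb$, then $(a):(b)=(a,\det C)$ (\cite[2.3.10]{BH}). We have $x_i=(f+z_i^{h+1}p_i)v_i-z_g^{h+1}p_iv_g$ for $i\ls h$ and $x_g=fv_g$. We also have $x_i=p_i\cdot p_i+v_if$ for $i\ls h$. Both transition matrices are triangular, and we obtain
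$$J:(v)=(J,fy),\qquad J:(P,f)=(J,y').$$
Let $a\in J:K$. Then $af\in J:(v)$, so $(a-by)f\in J$ for some $b\in R$. Since $(a-by)P\subseteq J$ as well, $a-by\in(J,y')$. Thus $I=J:K$.

Therefore $I$ and $K$ are linked, which gives (c). The ideal $K$ is licci by Lemma \ref{double}, applied with $\fb=P$, $L=K$, $L'=(v)$, $a=fv_1$, and $a'=v_1$. Hence $I$ is licci. Being $\fm$-primary, it satisfies $G_g$ and \eqref{depths}. The result now follows from Lemma \ref{pattern} and Corollary \ref{nu2}.
\end{proof}

\begin{example}
Let $R=k[[a,b,c]]$ with $k$ an infinite field, $p=a^5-c^5$, and $q=b^5-c^5$. The ideal
$$I=\big(a^3bc+p^2,\ \ ab^3c+q^2,\ \ abc^3,\ \ c^2pq,\ \ (abc+a^3p)(abc+b^3q)\big)$$
is licci, its Rees algebra is Cohen-Macaulay, and $r(I)=2$. By Corollary \ref{expected} and Remark \ref{classes}, there is no such example with four generators, and none that is a monomial ideal.
\end{example}

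For the second construction let $h\gs2$ and $d=2h+1$. We begin with some identities valid in any commutative ring. Let $f$ be an element, $v$ a column vector of length $d$, and $A,B$ alternating $d\times d$ matrices. Set
$$p=Av,\qquad x=fv+Bp.$$
Then $p^Tv=0$ and $p^Tx=0$.

Consider the exterior algebra on $e_1,\ldots,e_d$. For $\sigma\subseteq\{1,\ldots,d\}$, the coefficient of $e_\sigma$ in an element $\psi$ is denoted by $\psi_\sigma$. Let $\varepsilon$ be left multiplication by $\sum p_ie_i$, let $\iota_i$ be contraction with the $i$th dual basis vector, and write $\iota_w=\sum w_i\iota_i$. Let $\alpha_j=\sum_{|\sigma|=2j}\Pf(A_\sigma)e_\sigma$ be the $j$th divided power of $\sum_{i<l}A_{il}\,e_i\wedge e_l$. Define
$$E=\prod_{i<l}(1+B_{il}\iota_i\iota_l),\qquad\psi=E\Big(\sum_{j=0}^hf^{h-j}\alpha_j\Big),\qquad\psi'=E\big(\iota_v(e_1\wedge\cdots\wedge e_d)\big).$$
Finally, set $y=\psi_\emptyset$ and $y'=\psi'_\emptyset$. Explicitly,
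$$y=\sum_{|\sigma|\text{ even}}\pm f^{h-|\sigma|/2}\Pf(A_\sigma)\Pf(B_\sigma),\qquad y'=\sum_{i=1}^d\pm v_i\Pf(B_{\{1,\ldots,d\}\setminus\{i\}}).$$

\begin{lemma}\label{spinor}
We have $(\iota_x+\varepsilon)\psi=(\iota_x+\varepsilon)\psi'=0$. Hence, for every $\sigma$ of odd cardinality,
\begin{equation}\label{relations}
\sum_{i\notin\sigma}\pm x_i\psi_{\sigma\cup\{i\}}+\sum_{i\in\sigma}\pm p_i\psi_{\sigma\setminus\{i\}}=0,
\end{equation}
and the same holds for $\psi'$.
\end{lemma}
\begin{proof}
Since $\iota_v\alpha_j=-\varepsilon\alpha_{j-1}$ and $\alpha_{h+1}=0$, the operator $f\iota_v+\varepsilon$ annihilates $\sum_jf^{h-j}\alpha_j$. It also annihilates $\iota_v(e_1\wedge\cdots\wedge e_d)$, because $\iota_v^2=0$ and $\varepsilon\iota_v+\iota_v\varepsilon=p^Tv=0$. The factor $1+B_{il}\iota_i\iota_l$ commutes with all contractions, and it conjugates $\varepsilon$ into $\varepsilon+B_{il}(p_l\iota_i-p_i\iota_l)$. Therefore
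$$E(f\iota_v+\varepsilon)E^{-1}=f\iota_v+\iota_{Bp}+\varepsilon=\iota_x+\varepsilon,$$
and the lemma follows.
\end{proof}

We will use two results of C.~Huneke and Ulrich (\cite[Section 5]{HU1}, see also \cite{Ku}). Let $C$ be a generic alternating matrix and $w$ a generic vector over a field. If their size is $2h+1$, then $(Cw)$ is Cohen-Macaulay of height $2h$. If their size is $2h$, then $(Cw,\Pf C)$ is licci of height $2h-1$.

\begin{prop}\label{generic}
Let $k$ be an infinite field. Suppose $f$, the entries of $v$, and the upper entries of $A$ and $B$ are indeterminates, and let $Q$ be the polynomial ring over $k$ in them, localized at the origin. Let
$$J_Q=(x),\qquad I_Q=(x,y,y'),\qquad K_Q=(p)+f(v).$$
Then $I_Q$ is a Gorenstein licci ideal of height $2h$. The ideal $K_Q$ is Cohen-Macaulay of height $d$, it equals $J_Q:I_Q$, and $\omega_{Q/K_Q}\cong I_Q^2/J_QI_Q$.
\end{prop}
\begin{proof}
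We first show that
\begin{equation}\label{regseq}
x_1,\ldots,x_l,\ p_{l+2},\ldots,p_d\quad\text{is a regular sequence for every }1\ls l\ls d-1.
\end{equation}
It suffices to check this after setting $A_{ij}=B_{ij}=0$ for $|i-j|>1$. Take the lexicographic order with $B_{d-1,d}>\cdots>B_{12}>v_1>\cdots>v_d$, followed by the other variables. For $i\ls d-1$, the leading monomial of $p_{i+1}$ is $A_{i,i+1}v_i$ and that of $x_i$ is $B_{i,i+1}A_{i,i+1}v_i$. So the leading monomials in \eqref{regseq} are pairwise coprime, as required.

For $0\ls j\ls h$ let $\sigma_j=\{2j+2,\ldots,d\}$ and consider the proper ideal
$$L_j=(x_1,\ldots,x_{2j+1},\ p_{2j+2},\ldots,p_d,\ \psi_{\sigma_j},\ \psi'_{\sigma_j}).$$
Then $L_h=I_Q$. Let $A'$ and $v'$ be obtained from $A$ and $v$ by deleting the first index. We have $\psi_{\sigma_0}=\Pf A'$, $\psi'_{\sigma_0}=v_1$, and $x_1\in(v_1,p_2,\ldots,p_d)$. Thus $L_0=(v_1,A'v',\Pf A')$, which is licci of height $2h$.

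Let $1\ls j\ls h$ and $\fb=(x_1,\ldots,x_{2j-1},p_{2j+2},\ldots,p_d)$. By \eqref{regseq}, $\fb$ is a complete intersection of height $2h-1$, and $x_{2j}$ and $p_{2j+1}$ are regular on $Q/\fb$. From $p^Tx=0$ and from \eqref{relations} with $\sigma=\{2j+1,\ldots,d\}$, we obtain modulo $\fb$
$$p_{2j+1}x_{2j+1}\equiv-x_{2j}p_{2j},\qquad p_{2j+1}\psi_{\sigma_j}\equiv\pm x_{2j}\psi_{\sigma_{j-1}},\qquad p_{2j+1}\psi'_{\sigma_j}\equiv\pm x_{2j}\psi'_{\sigma_{j-1}}.$$
Hence $p_{2j+1}L_j+\fb=x_{2j}L_{j-1}+\fb$. By Lemma \ref{double} and induction on $j$, the ideal $I_Q$ is licci of height $2h$.

The ideal $(p)\subseteq(v)$ is Cohen-Macaulay of height $d-1$ and does not involve $f$. So $K_Q:f=(v)$, and the exact sequence
$$0\longrightarrow Q/(v)\xrightarrow{\ f\ }Q/K_Q\longrightarrow Q/(p,f)\longrightarrow0$$
shows that $K_Q$ is Cohen-Macaulay of height $d$. Its associated primes are $(v)$ and the minimal primes of $(p,f)$. None of them contains $I_Q$. Indeed, $y\notin(v)$. A minimal prime of $(p,f)$ is generated by polynomials not involving $B$, so if it contained $y'$ it would contain $(v,f)$, which has height $d+1$.

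Since $K_Q=J_Q+(p)$, the relations \eqref{relations} with $|\sigma|=1$ give $K_Q\subseteq J_Q:I_Q$. By the previous paragraph, $J_Q:I_Q\subseteq K_Q:I_Q=K_Q$ and $\height(I_Q+(p))\gs 2h+2$.

On the complement of $V(p)$ we have $I_Q=J_Q$. There this ideal defines the zero scheme of the section $x$ of the vector bundle $\ker p^T$, which has rank $2h$ and trivial determinant. Hence, outside a closed subset of codimension at least two of $\Spec Q/I_Q$, the ideal $I_Q$ is locally a complete intersection and $\omega_{Q/I_Q}$ is trivial. As $Q/I_Q$ and $\omega_{Q/I_Q}$ are Cohen-Macaulay, they are isomorphic. Thus $I_Q$ is Gorenstein. It is also licci and satisfies $G_d$, so Theorem \ref{ulrich} (1), applied in $Q$ with $i=s=2h+1$, gives the canonical module of $Q/K_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} \textnormal{(2)}]
Assume first that $g=2h$ is even, and let $d=g+1$. Let $k$ be any infinite field and let $A^{(1)},\ldots,A^{(d)},B^{(1)},\ldots,B^{(d)}$ be generic alternating $d\times d$ matrices. Let $Y$ be the affine space over $k$ whose coordinates are $z_1,\ldots,z_d$ and the upper entries of these matrices. Let $R$ be the local ring of $Y$ at the prime $(z_1,\ldots,z_d)$. It is regular of dimension $d$. Define $f$ and $v$ by \eqref{fv}, and set
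$$A=\sum_{l=1}^dz_l^{h+1}A^{(l)},\qquad B=\sum_{l=1}^dz_l^NB^{(l)},$$
where $N\gs1$ will be chosen below. This defines a local homomorphism $Q\to R$. Let $J$, $I$, $K$ be the extensions of $J_Q$, $I_Q$, $K_Q$ to $R$, and let $P=(p)R$.

For a nonzero vector $w$ over a field, the linear map $C\mapsto Cw$ on alternating matrices has image $w^\perp$. Where $z_l\neq0$, the entries of $A$ and $B$ can replace those of $A^{(l)}$ and $B^{(l)}$ as coordinates of $Y$. We draw two conclusions.
\begin{enumerate}
\item[i)] On the open set $z\neq0$, the scheme $V(p)$ is a vector bundle over $\mathbb A^d\setminus\{0\}$ of codimension $d-1$ in $Y$. So $V(p,f)$ has codimension $d$ there.
\item[ii)] On the open set $p\neq0$, the scheme $V(x)$ is defined by $Bp=-fv$, and $v\in p^\perp$. So it is an affine bundle over an open subset of the space with coordinates $z,A^{(1)},\ldots,A^{(d)}$. It is smooth and irreducible of codimension $d-1$ in $Y$.
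\end{enumerate}
The nonmaximal primes of $R$ are points of $Y$ of codimension at most $d-1$ at which $z\neq0$. By i), the ideals $(P,f)$, $K$, and $\fc=P+f(v)\fm$ are $\fm$-primary. They do not depend on $N$, and we choose $N$ so that $\fm^N\subseteq\fc$. A nonmaximal prime containing $J$ cannot contain $P$, because $J+P=K$. By ii), there is at most one such prime $\fp$, it has height $g$, and $J_\fp=\fp R_\fp$.

Thus the extensions of $(p)$, $I_Q$, and $K_Q$ to $R$ have height at least that of the original ideals. Since the latter are perfect, their minimal free resolutions remain exact after tensoring with $R$. Hence $P$ is Cohen-Macaulay of height $d-1$, and $f$ is regular on $R/P$. Also, $I\cong I_Q\otimes_QR$ is Gorenstein of height $g$, and $\omega_{R/K}\cong\omega_{Q/K_Q}\otimes_QR$. As $I$ is unmixed and $I_\fp=J_\fp=\fp R_\fp$, we have $I=\fp$.

The map $Q\to R$ is the composition of a flat map to a localized polynomial ring over $R$ and the quotient by a regular sequence. This sequence is regular modulo the extension of $I_Q$, because the height is preserved. The licci property passes to such specializations when the residue field is infinite (\cite[Theorem 2.5]{HPU}). So $I$ is licci.

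We now verify the hypotheses of Lemma \ref{pattern}. The entries of $B$ lie in $\fc$, so $E$ is the identity modulo $\fc$. Since $2h\gs4$, we get modulo $\fc$
$$y\equiv f^h,\qquad y'\equiv0,\qquad\psi_{\{i,j\}}\equiv f^{h-1}A_{ij}\equiv0,\qquad\psi'_{\{i,j\}}\equiv0\qquad(i<j),$$
where we used $A_{ij}\in(v)\fm$. This proves (a), and (b) follows from \eqref{relations} with $|\sigma|=1$. For (c), Proposition \ref{generic} shows that $\omega_{R/K}$ is a quotient of $I/J\otimes_RI/J$. Therefore $K\subseteq J:I\subseteq\ann\omega_{R/K}=K$.

By Lemma \ref{pattern}, $J$ is a proper reduction of $I$. If $\ell(I)=g$, a minimal reduction contained in $J$ would be a $\fp$-primary complete intersection agreeing with $I$ at $\fp$, hence equal to $I$. Thus $\ell(I)=d$ and $J$ is a minimal reduction. A one-dimensional prime of $R$ satisfies $G_d$ and \eqref{depths}. By Corollary \ref{nu2}, $\R(I)$ is Cohen-Macaulay and $r(I)=3$.

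Finally, to obtain odd heights, replace $I$ by $I'=(I,w)$ in $R[w]_{(\fm,w)}$. This is a one-dimensional Gorenstein licci prime of height $2h+1$. The algebras $\G(I')$ and $\F(I')$ are polynomial rings in one variable over $\G(I)$ and $\F(I)$. Hence $\G(I')$ is Cohen-Macaulay, $a(\G(I'))=a(\G(I))-1$, and $\ell(I')=\ell(I)+1$. By Theorems \ref{IT} and \ref{crit}, $\R(I')$ is Cohen-Macaulay and $r(I')=\ell(I')+a(\G(I'))=3$.
\end{proof}

\begin{remark}
All the ideals of this section exceed the expected reduction number by exactly one. For $g=3$ this is the most that Theorem \ref{fpd} allows. We do not know whether a larger excess can occur for licci ideals of larger height that satisfy $G_{\ell(I)}$ and have Cohen-Macaulay Rees algebra.
\end{remark}

\end{document}
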